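\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{{\mathrm u}}
\newcommand{\st}{{\mathrm s}}
\newcommand{\inn}{{\mathrm{in}}}
\newcommand{\out}{{\mathrm{out}}}
\newcommand{\com}{{\mathrm{com}}}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\tf}[1]{\tilde{\mathsf{#1}}}

\title{Breakdown of homoclinic orbits to $L_3$:\\ Complete asymptotic expansion and the value of the Stokes constant}
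\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Restricted Planar Circular 3-Body Problem with small mass ratio $\mu$, the stable and unstable manifolds of the Lagrange point $L_3$ are exponentially close. Their distance has been described by an asymptotic formula with relative error $\OO(1/|\log\mu|)$, whose leading coefficient is a Stokes constant shown to be nonzero with the aid of a computer. We obtain the asymptotic expansion of the splitting to all orders, and we prove that the relative error of its leading term is exactly of order $\mu^{1/3}$. The leading coefficient is a Stokes constant of Hill's lunar problem. We express it as an explicit limit and show that its modulus lies between $1.85$ and $1.98$. The inner equation studied previously differs from Hill's problem in two signs, and we show that the modulus of its Stokes constant lies between $1.55$ and $1.69$. Thus the constant in the known formula has to be corrected. No step of the proof needs a computer.
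\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

The Restricted Planar Circular 3-Body Problem (RPC3BP) describes a massless body attracted by a star $S$ of mass $1-\mu$ and a planet $P$ of mass $\mu$, which move on circles in the plane of the body. In a rotating frame, $S$ and $P$ rest at $(\mu,0)$ and $(\mu-1,0)$. In symplectic polar coordinates $(r,\theta,R,G)$ the Hamiltonian is
\begin{equation}\label{eq:H}
H=\frac12\Big(R^2+\frac{G^2}{r^2}\Big)-G-\frac{1-\mu}{r_S}-\frac{\mu}{r_P},
\end{equation}
where $r_S$ and $r_P$ are the distances to the primaries.

The Lagrange point $L_3$ is the saddle-center equilibrium on the half-line $\theta=0$ beyond the star. Its unstable and stable manifolds are curves with two branches each. By reversibility it is enough to study the branches $W^{\uu,+}(L_3)$ and $W^{\st,+}(L_3)$ which go around $L_5$. Let $\mathbf p^\uu,\mathbf p^\st\in\mathbb R^3$ be the coordinates $(r,R,G)$ of their first crossings with the section
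\[
\Sigma=\{\theta=\pi/2,\ r>1\}.
\]
The distance between these points was studied numerically in \cite{SSST}. Baldom\'a, Giralt and Guardia \cite{BGG1,BGG2} derived the formula
\begin{equation}\label{eq:old}
\|\mathbf p^\uu-\mathbf p^\st\|=\sqrt[3]4\,\mu^{\frac13}e^{-\frac A{\sqrt\mu}}\Big[|\Theta|+\OO\Big(\frac1{|\log\mu|}\Big)\Big],
\end{equation}
where
\[
A=\int_0^{\frac{\sqrt2-1}2}\frac2{1-x}\sqrt{\frac{x}{3(1+x)(1-4x-4x^2)}}\,dx\approx0.177744
\]
and $\Theta$ is the Stokes constant of an inner equation. They found $|\Theta|\approx1.63$ numerically. With Capi\'nski, they then gave a computer assisted proof that $\Theta\ne0$ \cite{BCGG}. The splitting is the starting point for the construction of two-round homoclinic orbits and chaotic motions in \cite{BGG3}.

Our first result gives the splitting to all orders and the exact size of the error in the leading term.

\begin{theorem}\label{thm:A}
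There exist $T>0$ and polynomials $\mathbf v_j:\mathbb R\to\mathbb C^3$, $j\ge0$, with $\deg\mathbf v_j\le j/6$ and $\mathbf v_1=0$, such that, for every $J\geq 0$ and as $\mu\to0^+$,
\begin{equation}\label{eq:full}
\mathbf p^\uu-\mathbf p^\st=\mu^{\frac13}e^{-\frac A{\sqrt\mu}}\bigg[\Re\Big(e^{-\frac{iT}{\sqrt\mu}}\sum_{j=0}^J\mu^{\frac j6}\,\mathbf v_j(\log\mu)\Big)+o\big(\mu^{\frac J6}\big)\bigg].
\end{equation}
Moreover,
\begin{equation}\label{eq:new}
\|\mathbf p^\uu-\mathbf p^\st\|=\sqrt[3]4\,\mu^{\frac13}e^{-\frac A{\sqrt\mu}}\Big[|\Theta_+|+\Theta_1\mu^{\frac13}+\OO\big(\mu^{\frac12}\big)\Big],
\end{equation}
where $\Theta_+\neq0$ is the Stokes constant of Hill's problem defined in Section~\ref{sec:inner}, and $\Theta_1>0$.
\end{theorem}

The second result determines both $\Theta_+$ and the constant $\Theta$ of \cite{BCGG}, which we also denote by $\Theta_-$.

\begin{theorem}\label{thm:B}
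Let $\f b_n^\pm$ be the rational numbers given by the recursion \eqref{eq:rec} with $\sigma=\pm1$. Then
\[
\Theta_\pm=-3\pi\lim_{n\to\infty}\frac{\f b^\pm_n}{\Gamma(2n-\frac23)}.
\]
In particular, these constants are real. They satisfy
\[
1.85<-\Theta_+<1.98,\qquad 1.55<-\Theta_-<1.69 .
\]
\end{theorem}

\begin{remark}\label{rmk:correction}
By Theorem~\ref{thm:B}, $|\Theta|<|\Theta_+|$. Hence \eqref{eq:old} does not hold with the Stokes constant of the inner equation as it is written in \cite[Section 2]{BCGG}. It holds with $\Theta_+$ in place of $\Theta$. The discrepancy comes from two signs, which we identify in Remark~\ref{rmk:signs}. The exponent, the power of $\mu$, and the conclusion that the manifolds do not meet at their first crossing with $\Sigma$ are all confirmed. Our proof of Theorem~\ref{thm:A} starts from \eqref{eq:H} and uses no result of \cite{BGG1,BGG2,BCGG}.
\end{remark}

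\begin{remark}
The results are asymptotic: we do not give an explicit range of $\mu$ in which $\mathbf p^\uu\ne\mathbf p^\st$. Nor do we have closed formulas for $\Theta_\pm$. A non-rigorous extrapolation of the first terms of the sequences suggests $|\Theta_+|\approx1.91$ and $|\Theta_-|\approx1.62$. The second value is close to the numerical one in \cite{BGG1}.
\end{remark}

The comparison with an inner equation near complex singularities goes back to Lazutkin \cite{Laz}, and Gelfreich \cite{Gel} carried it out to all orders for the standard map. The averaged separatrix, its singularities and the use of graph parametrizations for $L_3$ are due to \cite{BGG1,BGG2}. Composite expansions such as the one in Section~\ref{sec:difference} are a standard tool, see \cite{FS}. The idea of reading a Stokes constant from the growth of a formal series, and of bounding it through the recursion, appears for the standard map in \cite{HM,Sur,GS}; see \cite{BGLP} for a recent use. Series solutions of Hill's problem, and the exponentially small eccentricity produced by a horseshoe encounter, were studied by H\'enon and Petit \cite{HP}.

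Section~\ref{sec:inner} introduces the two inner equations and their formal solutions. Section~\ref{sec:strategy} reduces the main results to three theorems. The first is proven in Sections~\ref{sec:manifolds} and~\ref{sec:difference}, the second in Section~\ref{sec:limit} and the third in Section~\ref{sec:growth}. Appendix~\ref{app} lists the initial coefficients which the proof needs.

\section{The inner equation}\label{sec:inner}

\subsection{Hill's problem and the equation of \cite{BCGG}}

For $\sigma=\pm1$ and $(Q,P,a,b)\in\mathbb C^4$, set
\[
x=4P+a,\qquad y=Q-2\sigma b,\qquad\rho=y\sqrt{1+x^2/y^2},
\]
and
\[
\mathcal H_\sigma=-3P^2+\frac{a^2+b^2}4+\frac{1-\sigma}Q+\frac\sigma\rho .
\]
We only use the region where $x/y$ is small. Let $\cX_\sigma$ be the vector field given by $\dot Q=\partial_P\mathcal H_\sigma$, $\dot P=-\partial_Q\mathcal H_\sigma$, $\dot a=-2\partial_b\mathcal H_\sigma$, $\dot b=2\partial_a\mathcal H_\sigma$, that is,
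\begin{equation}\label{eq:inner}
\dot Q=-6P-\frac{4\sigma x}{\rho^3},\quad
\dot P=\frac{1-\sigma}{Q^2}+\frac{\sigma y}{\rho^3},\quad
\dot a=-b-\frac{4y}{\rho^3},\quad
\dot b=a-\frac{2\sigma x}{\rho^3}.
\end{equation}
For $\sigma=+1$ this gives
\[
\ddot x-2\dot y=3x+\frac{2x}{\rho^3},\qquad\ddot y+2\dot x=\frac{2y}{\rho^3}.
\]
These are Hill's equations, written with the branch of the square root for which the distance to the planet is $-\rho$. In Section~\ref{sec:pair} we check that $\cX_+$ is the inner limit of \eqref{eq:H}.

The inner equation in \cite[Section 2]{BCGG} is
\[
\dot U=\partial_W\mathcal H,\quad\dot W=-\partial_U\mathcal H,\quad\dot X=i\partial_Y\mathcal H,\quad\dot Y=-i\partial_X\mathcal H,
\]
where
\begin{align}
\mathcal H&=W+XY-\frac34U^{\frac23}W^2-\frac1{3U^{2/3}}\Big(\frac1{\sqrt{1+\mathcal J}}-1\Big),\label{eq:Hold}\\
\mathcal J&=\frac{4}{9U^{2/3}}\Big(W-\frac2{3U^{2/3}}\Big)^2+\frac{4(X+Y)}{9U}\Big(W-\frac2{3U^{2/3}}\Big)\notag\\
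&\qquad-\frac{4i(X-Y)}{3U^{2/3}}-\frac{X^2+Y^2}{3U^{4/3}}+\frac{10XY}{9U^{4/3}}.\notag
\end{align}
Put
\begin{equation}\label{eq:dictionary}
Q=3U^{\frac23},\quad P=\tfrac12U^{\frac13}W-\tfrac13U^{-\frac13},\quad a=X+Y,\quad b=-i(X-Y).
\end{equation}
Then $dQ\wedge dP=dU\wedge dW$ and
\[
W-\tfrac34U^{\frac23}W^2=-3P^2+\frac1Q,\qquad Q^2(1+\mathcal J)=(4P+a)^2+(Q+2b)^2.
\]
So $\mathcal H=\mathcal H_-$, and the inner equation of \cite{BCGG} is $\cX_-$.

\begin{remark}\label{rmk:signs}
In the variables \eqref{eq:dictionary}, Hill's problem $\cX_+$ is obtained by reversing two signs: that of the last term in \eqref{eq:Hold}, and that of the term $4i(X-Y)/(3U^{2/3})$ in $\mathcal J$. The first change is easy to see directly. The averaged Hamiltonian is $-3P^2+1/Q$, so the potential of the planet must be $1/\rho$, whereas \eqref{eq:Hold} contains $2/Q-1/\rho$. The second change concerns the sense of rotation of the epicycle.
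\end{remark}

\subsection{The Stokes constants}

We use the imaginary time $s$, so that $d/dt=i\,d/ds$, and the domains
\[
\Pi^\uu=\{|s|\ge s_0,\ -\pi\le\arg s\le0\},\qquad\Pi^\st=\{|s|\ge s_0,\ 0\le\arg s\le\pi\},
\]
with $s_0$ large. Functions on closed domains are continuous, and holomorphic in the interior. The symbol $\diamond$ stands for $\uu$ or $\st$.

To reach the second term of \eqref{eq:new} we need first order jets in a parameter $\nu$. We write them as $f=f_0(s)+vf_1(s)$, where $v=\nu s^{2/3}$, and we compute modulo $\nu^2$. For jets, $f=\OO(m)$ means that $f_0=\OO(m)$ and $f_1=\OO(m)$. When $\sigma=-1$ we simply take $\nu=0$.

\begin{definition}\label{def:pair}
An \emph{admissible pair} for $\cX_\sigma$ consists of two jets $\varphi^\diamond=(Q^\diamond,P^\diamond,a^\diamond,b^\diamond)$, defined on $\Pi^\diamond$, with the following properties.
\begin{enumerate}[label=(P\arabic*)]
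\item $i\,d\varphi^\diamond/ds=k^\diamond\cX_\sigma(\varphi^\diamond)$ for some scalar jets $k^\diamond=1+\OO(s^{-2})$.
\item $Q^\diamond=-3s^{\frac23}\big(1-\frac32v+\OO(s^{-2})\big)$, $P^\diamond=\frac i3s^{-\frac13}\big(1-3v+\OO(s^{-2})\big)$, and $a^\diamond,b^\diamond=\OO(s^{-\frac43})$.
\item As $s\to+\infty$, $\varphi^\uu-\varphi^\st=\OO(e^{-s})$, $k^\uu-k^\st=\OO(s^{\frac13}e^{-s})$ and
\[
b^\uu-b^\st=ie^{-s}\Big(\Theta_\sigma+\tfrac32\nu\,\widetilde\Theta+\OO(s^{-1})\Big).
\]
\end{enumerate}
We call $\Theta_\sigma$ and $\widetilde\Theta$ its \emph{Stokes constants}. The second one is only defined for $\sigma=+1$.
\end{definition}

Theorem~\ref{thm:limit} shows that these constants do not depend on the pair. For $\sigma=-1$, a pair is supplied by the result which defines $\Theta$.

\begin{theorem}[{\cite[Theorem 2.7]{BGG1}, \cite[Theorem 2.2]{BCGG}}]\label{thm:known}
The system of \eqref{eq:Hold} has invariant graphs $(W^\diamond,X^\diamond,Y^\diamond)(U)$, analytic for large $|U|$ in $\Re U\le0$ if $\diamond=\uu$ and in $\Re U\ge0$ if $\diamond=\st$, such that $W^\diamond=\OO(U^{-8/3})$ and $X^\diamond,Y^\diamond=\OO(U^{-4/3})$. On the negative imaginary axis, the unstable graph minus the stable one equals
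\[
\Theta e^{-iU}\big(\OO(U^{-7/3}),\ \OO(U^{-2}),\ 1+\OO(U^{-1})\big).
\]
\end{theorem}

Put $U=-is$, with the branch $U^{1/3}=is^{1/3}$ used in \cite{BCGG}; the other branches multiply $\Theta$ by cube roots of unity. Along these graphs, $k=1/\dot U$ is $1+\OO(U^{-2})$, with $\partial_Wk=\OO(U^{2/3})$ and $\partial_Xk,\partial_Yk=\OO(U^{-5/3})$. Hence \eqref{eq:dictionary} turns them into an admissible pair for $\cX_-$, and $\Theta_-=\Theta$.

\subsection{The formal solutions}

We introduce normalized variables by
\[
(Q,b,y)=-3s^{\frac23}(\f Q,\f b,\f y),\qquad(P,a,x)=3is^{-\frac13}(\f P,\f a,\f x),
\]
so that $\f x=4\f P+\f a$ and $\f y=\f Q-2\sigma\f b$. With $\zeta=s^{-2}$ and
\[
\f u=1-\f y,\quad\f m=\zeta\f x^2,\quad\f R=(\f y^2-\f m)^{-\frac32},\quad\f F=\f y\f R,\quad\f G=\f x\f R,
\]
the equation $i\,d\varphi/ds=\cX_\sigma(\varphi)$ becomes
\begin{equation}\label{eq:normalized}
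\begin{aligned}
(\tfrac13-s\partial_s)\f a&=\zeta^{-1}\f b-\tfrac4{27}\f F,&
(\tfrac23+s\partial_s)\f b&=-\f a-\tfrac{2\sigma}{27}\zeta\f G,\\
27(\tfrac13-s\partial_s)\f P&=(1-\sigma)\f Q^{-2}+\sigma\f F,&
(\tfrac23+s\partial_s)\f Q&=6\f P-\tfrac{4\sigma}{27}\zeta\f G .
\end{aligned}
\end{equation}
We look for power series in $\zeta$, and a subscript $n$ denotes the coefficient of $\zeta^n$. Starting from $\f Q_0=1$, $\f P_0=\frac19$ and $\f a_0=\f b_0=0$, we obtain
\begin{equation}\label{eq:rec}
\begin{aligned}
\f b_{n+1}&=(2n+\tfrac13)\f a_n+\tfrac4{27}\f F_n,&
\f a_n&=(2n-\tfrac23)\f b_n-\tfrac{2\sigma}{27}\f G_{n-1},\\
27(2n+\tfrac13)\f P_n&=(1-\sigma)(\f Q^{-2})_n+\sigma\f F_n,&
(2n-\tfrac23)\f Q_n&=-6\f P_n+\tfrac{4\sigma}{27}\f G_{n-1}.
\end{aligned}
\end{equation}
For $n\ge1$, the last two equations form a linear system for $(\f P_n,\f Q_n)$ whose determinant is proportional to $(2n-\frac23)(2n+\frac13)-\frac49\ne0$. So the formal solution exists and is unique, and its coefficients are rational.

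For $\sigma=+1$ we also consider formal jets, writing each unknown $\f f$ as $\f f+\frac32v\,\tf f$. The leading terms prescribed by (P2) are $\tf u_0=1$, $\tf P_0=-\frac29$ and $\tf x_0=-\frac89$. The part of \eqref{eq:normalized} which is linear in $v$ gives
\begin{equation}\label{eq:recvar}
\begin{aligned}
\tf b_{n+1}&=(2n-\tfrac13)\tf x_n,&
\tf a_n&=(2n-\tfrac43)\tf b_n-\tfrac2{27}\tf G_{n-1},\\
27(2n-\tfrac13)\tf P_n&=\tf F_n,&
(2n-\tfrac43)\tf u_n&=2\tf a_n+6\tf P_n=2\tf x_n-2\tf P_n .
\end{aligned}
\end{equation}
This is again uniquely solvable, since $(2n-\frac43)(2n-\frac13)\ne\frac49$ for $n\ge1$.

\section{Strategy to prove the main results}\label{sec:strategy}

From now on,
\[
\eps=\sqrt\mu,\qquad\nu=(\mu/2)^{1/3}.
\]
The proof has three steps. The first, carried out in Sections~\ref{sec:manifolds} and~\ref{sec:difference}, relates the splitting to Hill's problem.

\begin{theorem}\label{thm:expansion}
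The expansion \eqref{eq:full} holds. Moreover, $\cX_+$ has an admissible pair with real Stokes constants and, if $\Theta_+\ne0$,
\[
\|\mathbf p^\uu-\mathbf p^\st\|=2\nu e^{-A/\eps}\Big(\big|\Theta_++\tfrac32\nu\widetilde\Theta\big|+\OO(\eps)\Big).
\]
\end{theorem}

The second step, in Section~\ref{sec:limit}, expresses the constants through the formal solutions.

\begin{theorem}\label{thm:limit}
The Stokes constants of any admissible pair for $\cX_\sigma$ satisfy
\[
\Theta_\sigma=-3\pi\lim_{n\to\infty}\frac{\f b_n}{\Gamma(2n-\frac23)}
\qquad\text{and, if }\sigma=+1,\qquad
\widetilde\Theta=-3\pi\lim_{n\to\infty}\frac{\tf b_n}{\Gamma(2n-\frac43)}.
\]
\end{theorem}

The third step, in Section~\ref{sec:growth}, estimates these limits.

\begin{theorem}\label{thm:growth}
The sequence $B_n=\Gamma(\frac13)\,\f b_n/\Gamma(2n-\frac23)$ converges. Its limit belongs to $[0.527,0.561]$ if $\sigma=+1$, and to $[0.4408,0.478]$ if $\sigma=-1$. For $\sigma=+1$ and all $n\ge2$, one also has $\Gamma(\frac23)\,\tf b_n/\Gamma(2n-\frac43)\ge0.11$.
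\end{theorem}

Since $3\pi/\Gamma(\frac13)=3.5181\ldots$, these results and Theorem~\ref{thm:known} give Theorem~\ref{thm:B}. They also show that $\Theta_+$ and $\widetilde\Theta$ are both negative. As $2\nu=\sqrt[3]4\,\mu^{1/3}$, Theorem~\ref{thm:A} follows, with
\[
\Theta_1=\frac{9\pi}{2^{4/3}}\lim_{n\to\infty}\frac{\tf b_n}{\Gamma(2n-\frac43)}>0 .
\]

\section{The invariant manifolds in complex domains}\label{sec:manifolds}

\subsection{The separatrix}

We replace $r$ by $E=1/G-G/r$, so that $r=G^2/(1-GE)$ and
\[
H=\frac{R^2+E^2}2-\frac1{2G^2}-G+\mu\cV,\qquad
\cV(r,\theta;\mu)=\frac1\mu\Big(\frac1r-\frac{1-\mu}{r_S}\Big)-\frac1{r_P}.
\]
The equations of motion are
\begin{equation}\label{eq:motion}
\dot\theta=\frac G{r^2}-1,\quad\dot G=-\mu\cV_\theta,\quad
\dot E\pm i\dot R=\mp i\frac G{r^2}(E\pm iR)+\mu\Big[\Big(\frac1{G^2}+\frac1r\Big)\cV_\theta\mp i\cV_r\Big].
\end{equation}
At $L_3$ one has $\theta=R=0$. The values of $G$, $E$ and $H$ at this point are analytic in $\mu$, with $G_*=1+\OO(\mu)$, $E_*=\OO(\mu)$ and $H_*=-\frac32-\frac\mu2+\OO(\mu^2)$.

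Write $q=\cos(\lambda/2)$, $p=\sin(\lambda/2)$ and
\[
V(\lambda)=\cV(1,\lambda;0)+\frac12=\frac{(1-q)(4q^2+4q-1)}{2q},\qquad V'(\lambda)=\frac{p(8q^3-1)}{4q^2}.
\]
The averaged Hamiltonian $-\frac32\Lambda^2+V(\lambda)$ has a separatrix $(\lambda(u),\Lambda_0(u))$. It satisfies $\lambda'=-3\Lambda_0$, $\lambda>0$ and $q(0)=q_+=\frac{\sqrt2-1}2$, and $\lambda$ is even. Define
\[
D^\uu_\kappa=\{\Re u\le0,\ |\Im u|\le A-\kappa\eps+\gamma|\Re u|\},\quad D^\st_\kappa=-D^\uu_\kappa,\quad D=(D^\uu_0\cup D^\st_0)\setminus\{\pm iA\}.
\]
Near $iA$ we use the variables
\[
s=\frac{A+iu}\eps,\qquad v=\nu s^{\frac23}=2^{-\frac13}(A+iu)^{\frac23},\qquad\text{so that}\quad\eps\frac d{du}=i\frac d{ds}.
\]
The singularities $\pm iA$ were found in \cite{BGG1}. We give a short proof of the facts we need.

\begin{lemma}\label{lem:separatrix}
If $\gamma\in(0,1)$ is small, $\lambda$ extends to a bounded holomorphic function on $D$. On this domain $q\ne0,\pm1$, and $\lambda\to0$ as $|\Re u|\to\infty$. On the segment $[0,iA)$, $q$ decreases from $q_+$ to $0$. Near $iA$, $\lambda$ is a holomorphic function of $v$ and
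\begin{equation}\label{eq:local}
\lambda=\pi-3v\big(1-\tfrac32v+\OO(v^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $u>0$, conservation of energy gives
\[
u=\int_{q_+}^q\frac2{1-x}\sqrt{\frac x{3(1+x)(4x^2+4x-1)}}\,dx .
\]
This is a Schwarz--Christoffel map. Its angles are $\frac\pi2$ at $-1-q_+$, $-1$ and $q_+$, $\frac{3\pi}2$ at $0$, and $0$ at $1$. It sends the upper half-plane conformally onto
\[
\{\Re u>0,\ 0<\Im u<A_1\}\cup\{\Re u>-A_2,\ A<\Im u<A_1\}
\]
for some $A_1>A$ and $A_2>0$. The interval $[0,1)$ goes to the broken line from $iA$ through $0$ to $+\infty$.

Fix $A'\in(A,A_1)$. On $\{\Re u\ge0,\ 0\le\Im u\le A'\}\setminus\{iA\}$, the value of $q$ therefore lies in the upper half-plane or in $(0,1)$, and $\lambda=2\arccos q$ is holomorphic. The other quadrants follow by symmetry. For large $\Re u$, $\lambda$ is a convergent series in $e^{-\sqrt{21/8}\,u}$ with a simple zero at the origin. This proves the claims on $D$ for small $\gamma$. Finally, near $q=0$ one has $A+iu=\frac4{3\sqrt3}q^{3/2}(1+\frac32q+\cdots)$, that is, $v=\frac23q(1+q+\cdots)$. This gives \eqref{eq:local}.
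\end{proof}

Since $D$ is simply connected, $q^{1/2}$ is well defined on it. We set
\[
\delta=\eps q^{-\frac32},\qquad\Lambda_0=q^{-\frac12}p\,\ell,\qquad\text{so that}\quad3(1+q)\ell^2=4q^2+4q-1 .
\]
On $D^\diamond_\kappa$ one has $|\delta|\le C\max\{\eps,1/\kappa\}$. Near $iA$, $\delta=\sqrt2\,(v/q)^{3/2}s^{-1}$.

The last equation above defines a curve in the $(\lambda,\ell)$-plane. Let $\mathcal C$ be the closure in this curve of the image of $D$. It is compact, the curve is smooth along it, and $q\ne-1$ on it. The points added by taking the closure are the saddle, which is a simple zero of $p$, and the singularities, which are simple zeros of $q$.

We call a function of $(\lambda,\ell,\delta,w,z)$ \emph{regular} if it is holomorphic in a neighborhood of $\mathcal C\times\{0\}\times\{0\}\times\mathbb C^2$. For such functions, $\OO(\delta^j)$ means $\delta^j$ times a regular function. Note that $\eps\,d/du=\delta\cD$, where
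\[
\cD\lambda=-3qp\ell,\quad\cD\log q=\tfrac32p^2\ell,\quad\cD\log p=-\tfrac32q^2\ell,\quad\cD\ell=\tfrac34qp^2\frac{d(\ell^2)}{dq},\quad\cD\delta=-\tfrac94p^2\ell\delta .
\]
Thus $\cD$ preserves regularity.

\subsection{Reduction to the energy level}

We construct coordinates which are valid along the whole separatrix, including its turning point. By B\'ezout's identity there are real polynomials $\alpha$ and $\beta$ such that
\[
\tfrac14q^2(1+q)(8q^3-1)\,\alpha(q)+(1-4q-4q^2)\,\beta(q)=1 .
\]
In particular, $\beta(0)=1$. We introduce $(u,w,z_1,z_2)$ by
\begin{equation}\label{eq:change}
\begin{gathered}
\theta=\lambda+wq^3p\,\alpha(q),\qquad G=G_*+\eps\Lambda,\qquad\Lambda=\Lambda_0\,(1+w\beta(q)),\\
E+iR=E_*+\mu pq^{-2}z_1,\qquad E-iR=E_*+\mu pq^{-2}z_2,
\end{gathered}
\end{equation}
where $\lambda,\Lambda_0,p,q$ are evaluated at $u$. The choice of $\alpha$ and $\beta$ gives
\begin{equation}\label{eq:transversal}
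V'(\lambda)\,\partial_w\theta-3\Lambda_0\,\partial_w\Lambda=\frac{p^2}{q(1+q)}.
\end{equation}
Let $\cA=\operatorname{diag}(-i,i)$.

\begin{lemma}\label{lem:reduction}
Near $w=0$, the level $H=H_*$ is the graph of a regular function $w=\OO(\delta)$, and $D_zw=\OO(\delta^2)$. On this level the following statements hold.
\begin{enumerate}
\item The functions $k=\eps/\dot u$ and $\cN=(\dot E+i\dot R,\dot E-i\dot R)/(\mu pq^{-2})$ are regular, with
\[
k=1+\OO(\delta),\qquad\cN=\cA z+f_0(\lambda,\ell)+\OO(\delta),\qquad D_z\cN=Gr^{-2}\cA+\OO(\delta^2).
\]
\item The orbits are the solutions of
\begin{equation}\label{eq:reduced}
\eps\frac{dz}{du}=F:=k\cN-\delta\,\cD\big(\log pq^{-2}\big)\,z=\cA z+f_0+\OO(\delta).
\end{equation}
\item At $q=0$ one has $f_0=-\frac12(1,1)$, $Gr^{-2}=1$ and $k=1-\frac{\delta}{3\ell}(z_1+z_2)+\OO(\delta^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mu=\delta^2q^3$, $\eps\Lambda_0=\delta qp\ell$ and $\mu pq^{-2}=\delta^2qp$. So $G-1$ and $r-1$ are regular multiples of $\delta q$, while $E$ and $R$ are regular multiples of $\delta^2q$. Also $\cos(\theta/2)=q(1+\OO(w))$. From
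\[
r_P^2=(r-1+\mu)^2+4(1-\mu)r\cos^2(\theta/2)
\]
we get $r_P=2q(1+\OO(w)+\OO(\delta))$. Hence $q\cV$, $q^2\nabla\cV$ and $q^3\nabla^2\cV$ are regular. Moreover, the displacement from $L_3$ in \eqref{eq:change} is divisible by $p$. So the vector field is divisible by $p$, and $H-H_*$ by $p^2$.

It follows that $\mathcal E=(H-H_*)/(\delta qp)^2$ is regular. By \eqref{eq:transversal},
\[
\mathcal E|_{\delta=0}=\frac q{p^2}\Big(-\frac32\Lambda^2+V(\theta)\Big)=\frac w{1+q}+\OO(w^2).
\]
The implicit function theorem gives $w=\OO(\delta)$. Since $\partial_EH$, $\partial_RH$, $D_zE$ and $D_zR$ are $\OO(\delta^2)$, we have $D_z\mathcal E=\OO(\delta^2)$. Thus $D_zw=\OO(\delta^2)$.

By Cramer's rule,
\[
\frac{\dot u}\eps=\frac{\partial_w\Lambda\,\dot\theta/\eps-\partial_w\theta\,\dot\Lambda/\eps}{\partial_w\Lambda\,\partial_u\theta-\partial_w\theta\,\partial_u\Lambda}.
\]
Here $\dot\theta/\eps$, $\partial_u\theta$ and $\partial_w\Lambda$ are regular multiples of $pq^{-1/2}$, and $\dot\Lambda/\eps$ and $\partial_u\Lambda$ are regular multiples of $pq^{-2}$. So the numerator and the denominator are regular multiples of $p^2/q$. At $w=\delta=0$ both equal \eqref{eq:transversal}. Therefore $k=1+\OO(\delta)$.

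By \eqref{eq:motion}, the components of $p\,\cN$ are
\[
\mp iGr^{-2}\big(pz_{1,2}+q^2E_*/\mu\big)+q^2\big[(G^{-2}+r^{-1})\cV_\theta\mp i\cV_r\big].
\]
The $z$-derivatives of $r$, $\theta$ and $G$ are regular multiples of $\delta^2q$. This gives the claims on $\cN$. Differentiating the second line of \eqref{eq:change} gives item 2.

Finally, let $q=0$. Then $\ell^2=-\frac13$ and $\mathcal E=\frac12(1+w)^2-\frac12+\OO(\delta^2)$, so $w=\OO(\delta^2)$. Also $q^2\cV_\theta=-\frac14+\OO(\delta)$, $q^2\cV_r=\OO(\delta)$ and
\[
\frac1k=\frac{\dot\theta}{\eps\lambda'}=1+w+\frac\delta{3\ell}(z_1+z_2).
\]
This proves item 3.
\end{proof}

Since $\cA$ is invertible, the equation $\delta\cD\hat z=F(\hat z)$ has a unique formal solution
\[
\hat z=\sum_{j\ge0}\hat z_j(\lambda,\ell)\,\delta^j,\qquad\hat z_0=-\cA^{-1}f_0,
\]
and its coefficients are regular.

\begin{remark}\label{rmk:parity}
The functions $\theta,G,E,R,k$ and equation \eqref{eq:reduced} are invariant under $(\ell,\delta)\mapsto(-\ell,-\delta)$. They are also real, if conjugation is taken to exchange $z_1$ and $z_2$. By uniqueness, $\hat z$ has both symmetries. On $[0,iA)$, $\lambda$ is real and $\ell$ is imaginary. Hence, when $G$, $k$ or $kGr^{-2}$ is evaluated along $\hat z$, the coefficient of $\delta^j$ is real for real $u$, and belongs to $i^j\mathbb R$ on $[0,iA)$.
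\end{remark}

\subsection{Existence and approximation}

All the estimates of this section come from the next lemma. We use the maximum norm, and $\cA$ may be any diagonal matrix with entries $\pm i$.

\begin{lemma}\label{lem:linear}
Let $\mathcal U\subset\mathbb C$ be a closed domain which is invariant under the positive translations in both directions $-1\pm i\gamma$, or in both directions $1\pm i\gamma$.
\begin{enumerate}
\item If $g$ is bounded on $\mathcal U$, then $\xi'=\cA\xi+g$ has a unique bounded solution, and $\sup|\xi|\le\sqrt2\,\gamma^{-1}\sup|g|$.
\item Let $\mathcal U'$ be $\mathcal U$ or its intersection with a closed disc. Let $m>0$ satisfy $|\nabla\log m|\le\gamma/4$ on $\mathcal U'$. Suppose that $\xi$ is bounded on $\mathcal U'$, that $|\xi'-\cA\xi|\le\frac\gamma8|\xi|+m$ and, in the second case, that $|\xi|\le m$ on the circle. Then $|\xi|\le Cm$, where $C$ depends only on $\gamma$.
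\end{enumerate}
\end{lemma}

\begin{proof}
For each component we apply variation of constants along the ray $t+\tau e$, $\tau\ge0$, where $e$ is the one of the two directions for which the kernel has modulus $e^{-\gamma\tau}$. This gives item 1.

For item 2, replace $m$ by $m+\eta$ with $\eta>0$, so that $\Xi=\sup|\xi|/m$ is finite. Stop each ray when it meets the circle. Along the ray, $m$ grows at most by the factor $e^{\gamma\tau/2}$. Hence $\Xi\le1+\frac{2\sqrt2}\gamma(\frac\gamma8\Xi+1)$, which bounds $\Xi$ independently of $\eta$. Now let $\eta\to0$.
\end{proof}

Fix an integer $N\ge3$. We choose $v_0>0$ small, then $\kappa$ large, and then $\eps$ small. The constants in the error terms may depend on $N$, $v_0$ and $\kappa$.

Near $iA$, regular functions are holomorphic in $(v,1/s,z)$. We consider polynomials $Z=\sum_{l<N}v^lZ_l(s)$ which satisfy
\begin{equation}\label{eq:jets}
i\Big(\partial_s+\frac{2v}{3s}\partial_v\Big)Z=F(v,1/s,Z)\pmod{v^N}
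\end{equation}
on the domains
\[
\Pi^\uu_\kappa=\{\Im s\le0,\ |\Re s|+\gamma|\Im s|\ge\kappa\},\qquad\Pi^\st_\kappa=-\Pi^\uu_\kappa .
\]
Let $z^\out=\sum_{j<N}\hat z_j\delta^j$. It is a polynomial in $1/s$ whose coefficients are analytic in $v$. Let $z^\com$ be its Taylor polynomial in $v$ of degree $N-1$.

\begin{proposition}\label{prop:existence}
For $\diamond=\uu,\st$, the following statements hold.
\begin{enumerate}
\item Equation \eqref{eq:reduced} has a solution $z^\diamond=z^\out+\OO(\delta^N)$ on $D^\diamond_\kappa$. For real $u$ it parametrizes $W^{\diamond,+}(L_3)$.
\item Equation \eqref{eq:jets} has a solution $Z^\diamond$ on $\Pi^\diamond_\kappa$, which is unique in a fixed large ball of bounded functions. Coefficient by coefficient, $Z^\diamond=z^\com+\OO(s^{-N})$.
\item On $D^\diamond_\kappa\cap\{|v|\le v_0\}$ one has $z^\diamond=Z^\diamond+\OO(v^N)$.
\end{enumerate}
\end{proposition}

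\begin{proof}
In the variable $t=u/\eps$, the domains are as in Lemma~\ref{lem:linear}. On any fixed ball, $F-\cA z-f_0$ and its Lipschitz constant are $\OO(\delta)$. So item 1 of that lemma and the contraction principle give a unique solution $z^\diamond$ in a large ball. By uniqueness, it corresponds to a real orbit when $u$ is real. This orbit has $\theta>0$. Since $p\to0$ at infinity, it tends to $L_3$ in backward time if $\diamond=\uu$ and in forward time if $\diamond=\st$.

The function $z^\out$ solves \eqref{eq:reduced} with error $\OO(\delta^N)$. We apply item 2 of Lemma~\ref{lem:linear} to $z^\diamond-z^\out$ with $m=C|\delta|^N$. This weight is allowed, because $d\log\delta/dt=\OO(\delta)$.

Equation \eqref{eq:jets} is a system in $\mathbb C^{2N}$ of the same form, with $1/s$ in place of $\delta$. The same argument proves item 2.

Finally, $Z^\diamond$ evaluated at $v=\nu s^{2/3}$ solves \eqref{eq:reduced} with error $\OO(v^N)$. On the circle $|v|=v_0$, the difference $z^\diamond-Z^\diamond$ is bounded, hence it is $\OO(v^N)$. Lemma~\ref{lem:linear} with $m=C|v|^N$ gives item 3.
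\end{proof}

\section{Difference between the invariant manifolds}\label{sec:difference}

In this section we prove Theorem~\ref{thm:expansion}. Let $T>0$ be defined by $\lambda(T)=\pi/2$. We follow the difference down the imaginary segment $\kappa\le s\le A/\eps$, which ends at $u=0$, and then along the real interval $[0,T+1]$.

On this interval, $D_zF=\cA+\OO(\eps)$ and the time elapsed is $\OO(1/\eps)$. By Gronwall's inequality, $z^\uu$ extends to it and $z^\uu-z^\st=\OO(\eps^N)$ there.

\subsection{A scalar equation for the difference}

The components of $\Delta=\mu pq^{-2}(z^\uu-z^\st)$ are the differences of $E\pm iR$. They satisfy
\[
\eps\Delta'=M\Delta,\qquad M=\int_0^1D_z(k\cN)\big(z^\st+\tau(z^\uu-z^\st)\big)\,d\tau .
\]
Both $\cN$ and $D_zk$ are $\OO(\delta)$ at the points involved. So Lemma~\ref{lem:reduction} gives
\[
M=(1+\omega\delta)\cA+\OO(\delta^2),
\]
where $\omega$ is the coefficient of $\delta$ in $kGr^{-2}$ along $\hat z$. By Remark~\ref{rmk:parity}, $\omega$ is real on the real interval and imaginary on the imaginary segment. At $q=0$ we have $\hat z_0=\frac i2(1,-1)$, so $\omega$ vanishes there by item 3 of Lemma~\ref{lem:reduction}.

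Let $\psi$ be the solution of
\begin{equation}\label{eq:riccati}
\eps\psi'=(M_{11}-M_{22})\psi+M_{21}\psi^2-M_{12},\qquad\psi|_{s=\kappa}=0 .
\end{equation}
Then $\chi=\Delta_1+\psi\Delta_2$ satisfies
\begin{equation}\label{eq:chi}
\eps\chi'=-i\Omega\chi,\qquad\Omega=i(M_{11}+\psi M_{21}).
\end{equation}
On the imaginary segment these equations read $d\psi/ds=-2\psi+\OO(1/s)$ and $d\chi/ds=-\Omega\chi$. In particular, $\psi$ stays small there.

We need three approximations of $\psi$ and $\Omega$.
\begin{itemize}
\item Replace $z^\diamond$ by $\hat z$, solve \eqref{eq:riccati} formally in powers of $\delta$, ignoring the initial condition, and drop the terms of order $\ge N$. This gives $\psi^\out$ and $\Omega^\out$.
\item The Taylor polynomials in $v$ of degree $N-1$ of these functions are $\psi^\com$ and $\Omega^\com$.
\item Replace $z^\diamond$ by $Z^\diamond$ and solve \eqref{eq:riccati} modulo $v^N$ for $s\ge\kappa$, with the same initial condition. This gives $\psi^\inn$ and $\Omega^\inn$.
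\end{itemize}
On the imaginary segment,
\[
\Omega^\out=1+\sum_{1\le j<N}s^{-j}\Omega_j(v).
\]
Each $\Omega_j$ is analytic on $[0,2^{-1/3}A^{2/3}]$, and we write its Taylor series as $\sum_l\Omega_{jl}v^l$. The function $\Omega_1$ is imaginary and $\Omega_{10}=0$.

Take the difference of the Riccati equations for $\psi$ and $\psi^\out$, for $\psi^\inn$ and $\psi^\com$, and for $\psi$ and $\psi^\inn$. By Proposition~\ref{prop:existence}, in each case we get an equation $d\xi/ds=(-2+\OO(1/s))\xi+\OO(m)$. Here $m=s^{-N}$ in the first two cases and $m=v^N$ in the third, and $\xi=\OO(m)$ at $s=\kappa$. By variation of constants, $\xi=\OO(m)$ throughout. Therefore
\begin{equation}\label{eq:three}
\begin{gathered}
\Omega-\Omega^\out=\OO(s^{-N}),\qquad\Omega-\Omega^\inn=\OO(v^N)\quad\text{for }v\le v_0,\\
\Omega^\inn-\Omega^\com=\sum_{l<N}v^lr_l(s),\qquad r_l(s)=\OO(s^{-N}),
\end{gathered}
\end{equation}
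and the functions $r_l$ do not depend on $\eps$. Clearly, $\Omega^\out-\Omega^\com=\OO(v^N)$. Since $v^{3/2}/s=\eps/\sqrt2$, we have $\min\{v,1/s\}\le\eps^{2/5}$. Thus, on the whole segment,
\begin{equation}\label{eq:composite}
\Omega=\Omega^\out+\sum_{l<N}v^lr_l(s)+\OO\big(\eps^{2N/5}\big).
\end{equation}
On the real interval, the linearization of \eqref{eq:riccati} at $\psi^\out$ has coefficient $-2i+\OO(\eps)$. Gronwall's inequality shows that $\psi-\psi^\out$ and $\Omega-\Omega^\out$ are $\OO(\eps^{N-1})$ there.

\subsection{The asymptotic expansion}

We integrate \eqref{eq:composite}. The remainders $r_l$ contribute
\[
\int_\kappa^{A/\eps}v^lr_l\,ds=\nu^l\int_\kappa^\infty s^{\frac{2l}3}r_l\,ds+\OO(\eps^{N-1}).
\]
For the other terms we use $v$ as integration variable and expand $\Omega_j$ at the lower endpoint. We obtain
\[
\int_\kappa^{A/\eps}s^{-j}\Omega_j(v)\,ds=c_j\eps^{j-1}-\sum_{l\ge0}\Omega_{jl}\,\nu^l\,\frac{\kappa^{\frac{2l}3-j+1}}{\frac{2l}3-j+1},
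\]
where the constants $c_j$ do not depend on $\eps$ and $c_1\in i\mathbb R$. When a denominator vanishes, the fraction must be replaced by $\log(\kappa\eps)$. This happens only for $(j,l)=(2m+1,3m)$, and the case $m=0$ is absent because $\Omega_{10}=0$.

At $s=\kappa$ we have $\chi=\Delta_1$ and $\mu pq^{-2}=2\nu s^{-4/3}p\,(v/q)^2$. By item 3 of Proposition~\ref{prop:existence}, $\chi|_{s=\kappa}/(2\nu)$ is a polynomial in $\nu$ up to $\OO(\nu^N)$. We multiply this polynomial by the exponentials of all the terms that come from the endpoint $\kappa$ and from the $r_l$, leaving out the terms in $\log\eps$. The result is an analytic function $S(\nu)=S_0+S_1\nu+\cdots$, and
\begin{equation}\label{eq:chi0}
\chi|_{u=0}=2\nu e^{-A/\eps}\bigg[S(\nu)\exp\Big(-\sum_{1\le j<N}c_j\eps^{j-1}+\log\mu\sum_{1\le m<N}c'_m\mu^m\Big)+\OO\big(\eps^{\frac{2N}5-1}\big)\bigg]
\end{equation}
for some constants $c'_m$.

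We now pass to the section. For real $u$ one has $\theta=\lambda+\OO(\eps)$ and $r=1+2\eps\Lambda_0+\OO(\eps^2)$, and $\Lambda_0$ has the sign of $u$. By \eqref{eq:motion}, the functions $\theta,r,R,G$ along either manifold, and also their $u$-derivatives, have expansions in powers of $\eps$ near $u=T$. The expansions are the same for both manifolds, and $d\theta/du=\lambda'+\OO(\eps)$. So the first crossings with $\Sigma$ occur at values $T^\diamond=T+\OO(\eps)$, which have a common expansion in powers of $\eps$. By \eqref{eq:chi},
\[
\chi(T^\st)=\chi|_{u=0}\;e^{-iT/\eps}\,\Upsilon(\eps),
\]
where $\Upsilon$ has an expansion in powers of $\eps$. Since $\omega$ is real on the real interval, $|\Upsilon|=1+\OO(\eps)$. On this interval $\Delta_2=\overline{\Delta_1}$, so
\[
\Delta_1=\frac{\chi-\psi\overline\chi}{1-|\psi|^2},\qquad\psi=\OO(\eps^2).
\]

Apply the mean value theorem to the identity $\theta^\uu(T^\uu)=\theta^\st(T^\st)$. Since $D_z\theta=\OO(\eps^2)$, it shows that $T^\uu-T^\st$ is a real-linear function of $\Delta_1(T^\st)$ whose coefficients have expansions in nonnegative powers of $\eps$. The same argument applies to $(r,R,G)$. The $u$-derivative of this vector is $\OO(\eps)$, and $D_zG=\OO(\eps^3)$. We conclude that
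\begin{equation}\label{eq:section}
\mathbf p^\uu-\mathbf p^\st=\Re\big(\chi(T^\st)\,\mathbf e(\eps)\big),\qquad\mathbf e(\eps)=(1,-i,0)+\OO(\eps),
\end{equation}
where $\mathbf e$ has an expansion in powers of $\eps$.

The orders of all these expansions tend to infinity with $N$. They involve only powers of $\mu^{1/3}$, $\mu^{1/2}$ and $\mu\log\mu$. Since $N$ is arbitrary and the coefficients in \eqref{eq:full} are unique, \eqref{eq:chi0} and \eqref{eq:section} prove \eqref{eq:full}. Taking $N$ large, they also give
\begin{equation}\label{eq:modulus}
\|\mathbf p^\uu-\mathbf p^\st\|=2\nu e^{-A/\eps}\big(|S_0+S_1\nu|+\OO(\eps)\big).
\end{equation}

\subsection{The inner limit}\label{sec:pair}

It remains to identify $S_0$ and $\Re S_1$. We introduce Hill's scaling
\[
\theta=\pi+\nu y,\quad G=1+2\nu P,\quad E=\nu a,\quad R=-\nu b,\quad Q=y+2b .
\]
Then $r=1+\nu x+\OO(\nu^2)$ with $x=4P+a$. By \eqref{eq:local}, $y<0$ on the imaginary segment, where $r_P$ is close to $2q>0$. So $r_P=-\nu\rho+\OO(\nu^2)$. Since $\mu=2\nu^3$, equations \eqref{eq:motion} become
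\[
\dot y=-6P-2a,\quad\dot P=\frac y{\rho^3},\quad\dot a=-b-\frac{4y}{\rho^3},\quad\dot b=a-\frac{2x}{\rho^3},
\]
up to $\OO(\nu)$. Thus the vector field is $\cX_++\nu\cX^{(1)}+\OO(\nu^2)$ for some $\cX^{(1)}$. Similarly, $H-H_*=2\nu^2(\mathcal H_++\OO(\nu))$.

Let $\iota(Q,P,a,b)=(Q,-P,-a,b)$. Applying $\iota$ together with $\nu\mapsto-\nu$ fixes $r,G,E$ and changes the signs of $\theta-\pi$ and $R$. This is the reversing symmetry of the RPC3BP. The substitution also changes the signs of $\mu$ and, up to a relative error $\OO(\nu^2)$, of $r_P$. So it preserves $\mu/r_P$ to that order. The other occurrences of $\mu$ affect the scaled field only at order $\nu^2$. Therefore
\begin{equation}\label{eq:iota}
\cX_+\circ\iota=-\iota\,\cX_+,\qquad\cX^{(1)}\circ\iota=\iota\,\cX^{(1)}.
\end{equation}

From here on we work with jets modulo $\nu^2$, using the conventions of Section~\ref{sec:inner}. Substituting $Z^\diamond$ in \eqref{eq:change} and in $k$, we obtain jets $\varphi^\diamond$ and $k^\diamond$ on $\Pi^\diamond$ such that
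\[
i\,d\varphi^\diamond/ds=k^\diamond\big(\cX_++\nu\cX^{(1)}\big)(\varphi^\diamond).
\]
By \eqref{eq:local}, item 2 of Proposition~\ref{prop:existence} and Remark~\ref{rmk:parity},
\begin{equation}\label{eq:asym}
\begin{aligned}
y^\diamond&=-3s^{\frac23}(1-\tfrac32v),&a^\diamond,b^\diamond&=\OO(s^{-\frac43}),\\
P^\diamond&=\tfrac i3s^{-\frac13}\big(1-3v+i\varpi_1(v)s^{-1}+\OO(s^{-2})\big),&k^\diamond&=1+i\varpi_2(v)s^{-1}+\OO(s^{-2}),
\end{aligned}
\end{equation}
where $\varpi_1,\varpi_2$ are real polynomials which do not depend on $\diamond$.

Next we compute the difference for real $s\to+\infty$. The jet
\[
\Delta^\inn=\big((a-ib)^\uu-(a-ib)^\st,\ (a+ib)^\uu-(a+ib)^\st\big)
\]
is the inner version of $\Delta/\nu$. So $\chi^\inn=\Delta^\inn_1+\psi^\inn\Delta^\inn_2$ solves $d\chi^\inn/ds=-\Omega^\inn\chi^\inn$. Integrating from $\kappa$ to $s$ with the help of \eqref{eq:three} produces the same endpoint terms that define $S$. Hence
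\[
\chi^\inn=2(S_0+S_1\nu)\,e^{-s}\big(1-\tfrac32\Omega_{11}v+\OO(s^{-1})\big).
\]
The jet $\Delta_2^\inn$ is bounded and solves $d\Delta_2^\inn/ds=(1+\OO(s^{-1}))\Delta_2^\inn+\OO(s^{-2})\chi^\inn$. Integrating from infinity gives $\Delta_2^\inn=\OO(s^{-2}e^{-s})$. Therefore
\begin{equation}\label{eq:jump}
b^\uu-b^\st=ie^{-s}\big(S_0+S_1\nu-\tfrac32\Omega_{11}S_0v+\OO(s^{-1})\big).
\end{equation}
Moreover, $Z^\uu-Z^\st=\OO(s^{4/3}e^{-s})$, $D_zk=\OO(s^{-1})$ and $D_zw=\OO(s^{-2})$. These give the other two bounds in (P3).

Finally, we remove $\cX^{(1)}$ by averaging. Define
\[
\varphi_*^\uu(s)=\iota\,\overline{\varphi^\st(\bar s)},\qquad k_*^\uu(s)=\overline{k^\st(\bar s)},
\]
and likewise with $\uu$ and $\st$ exchanged, treating $\nu$ as real. By \eqref{eq:iota},
\[
i\,d\varphi_*^\diamond/ds=k_*^\diamond\big(\cX_+-\nu\cX^{(1)}\big)(\varphi_*^\diamond).
\]
At $\nu=0$, the change \eqref{eq:change} reads
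\[
y=-3s^{\frac23},\qquad P=\tfrac i3s^{-\frac13}(1+w),\qquad a\mp ib=\tfrac89s^{-\frac43}z_{1,2},
\]
with $w$ determined by $\mathcal H_+=0$. The operation $*$ preserves this form and acts by $Z_0(s)\mapsto-\overline{Z_0(\bar s)}$. By the uniqueness in Proposition~\ref{prop:existence}, $(\varphi_*^\diamond,k_*^\diamond)=(\varphi^\diamond,k^\diamond)$ at order $\nu^0$.

The equations at order $\nu$ are linear. So the means $\frac12(\varphi^\diamond+\varphi_*^\diamond)$ and $\frac12(k^\diamond+k_*^\diamond)$ satisfy the equation in (P1). The terms $\varpi_1$ and $\varpi_2$ of \eqref{eq:asym} cancel in the means, which gives the remaining part of (P1), and (P2).

For real $s$ we have $b_*^\uu-b_*^\st=-\overline{(b^\uu-b^\st)}$. By \eqref{eq:jump}, $S_0$ is real. As $\Omega_{11}$ is imaginary, the means satisfy (P3) with
\[
\Theta_+=S_0,\qquad\tfrac32\widetilde\Theta=\Re S_1 .
\]
If $S_0\neq0$, then $|S_0+S_1\nu|=|S_0+\nu\Re S_1|+\OO(\nu^2)$. Together with \eqref{eq:modulus}, this completes the proof of Theorem~\ref{thm:expansion}.

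\section{The Stokes constants as limits}\label{sec:limit}

This section contains the proof of Theorem~\ref{thm:limit}. Let $\varphi^\uu,\varphi^\st$ be an admissible pair.

\subsection{Parametrization by time}

Let $\Phi^\tau$ be the flow of $-i\cX_\sigma$, and define
\[
\tau^\diamond(s)=\int_s^\infty(k^\diamond-1)\,ds'=\OO(s^{-1}),\qquad\check\varphi^\diamond(s)=\Phi^{\tau^\diamond(s)}\big(\varphi^\diamond(s)\big).
\]
Then $i\,d\check\varphi^\diamond/ds=\cX_\sigma(\check\varphi^\diamond)$. Along the pieces of orbit involved, $D\cX_\sigma$ is bounded, the $Q$-component of $\cX_\sigma$ is $\OO(s^{-1/3})$, and the other components are $\OO(s^{-4/3})$. These bounds hold uniformly when $v$ is regarded as a small complex number. By Cauchy's estimate, they also hold for jets.

It follows that $\check\varphi^\diamond$ satisfies (P2). For real $s$ one has $\tau^\uu-\tau^\st=\OO(s^{1/3}e^{-s})$, so
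\[
\check\varphi^\uu-\check\varphi^\st=\big(\mathrm{Id}+\OO(s^{-1})\big)(\varphi^\uu-\varphi^\st)+e^{-s}\big(\OO(1),\OO(s^{-1}),\OO(s^{-1}),\OO(s^{-1})\big).
\]
Thus (P3) holds with the same constants. We may therefore assume that $k^\diamond=1$.

\subsection{Uniqueness and symmetry}

\begin{lemma}\label{lem:unique}
On $\Pi^\uu$, the equation $i\,d\varphi/ds=\cX_\sigma(\varphi)$ has at most one solution satisfying \textup{(P2)}.
\end{lemma}

\begin{proof}
We work on the ray where $t=-is$ is real and negative. Let $(d_Q,d_P,d_a,d_b)$ be the difference of two solutions at order $\nu^0$. Once this is known to vanish, we repeat the argument with their difference at order $\nu$. In both cases, (P2) shows that $\xi=(d_Q,td_P)$ and $\eta=(d_a,d_b)$ are $\OO(|t|^{-2/3})$. Since $Q^3=27t^2(1+\OO(t^{-2}))$ at order $\nu^0$, equation \eqref{eq:inner} gives
\[
t\dot\xi=\begin{pmatrix}0&-6\\-\frac2{27}&1\end{pmatrix}\xi+\OO\big(t^{-2}|\xi|+|\eta|\big),\qquad
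\dot\eta=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\eta+\OO\big(t^{-2}(|\xi|+|\eta|)\big).
\]
The eigenvalues of the first matrix are $\frac43$ and $-\frac13$, both larger than $-\frac23$. So we can integrate both equations from infinity. In the norm $\sup_{t\le-t_0}|t|^{2/3}|\cdot|$ we get
\[
\|\xi\|\le C\big(t_0^{-2}\|\xi\|+\|\eta\|\big),\qquad\|\eta\|\le Ct_0^{-1}\big(\|\xi\|+\|\eta\|\big).
\]
For large $t_0$, this forces $\xi=\eta=0$.
\end{proof}

Write the normalized components of $\varphi^\diamond$ as $\f f^\diamond(s)+\frac32v\,\tf f^\diamond(s)$. The equations for these functions which follow from \eqref{eq:normalized} are invariant under $s\mapsto-s$, and so is (P2). By Lemma~\ref{lem:unique},
\[
\f f^\st(-s)=\f f^\uu(s),\qquad\tf f^\st(-s)=\tf f^\uu(s).
\]

\subsection{The moments of the jump}

Regard $\f f^\st$ as a function of $\varsigma=s^2$ on the exterior of a disc, cut along the positive axis. It has a limit at infinity. By the symmetry just proven, its jump across the cut is $\f f^\st(s)-\f f^\uu(s)$, which is exponentially small. Cauchy's formula gives
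\[
\f f^\st=\frac1{2\pi i}\int_{s_0^2}^\infty\frac{(\f f^\st-\f f^\uu)(\sqrt{\varsigma'})}{\varsigma'-\varsigma}\,d\varsigma'+(\text{a function holomorphic at }\varsigma=\infty).
\]
So, in closed sectors which avoid the cut, $\f f^\st$ has an asymptotic expansion in powers of $\zeta=1/\varsigma$, with coefficients
\[
-\frac1{\pi i}\int_{s_0}^\infty(\f f^\st-\f f^\uu)(s)\,s^{2n-1}\,ds+\OO(C^n).
\]
The same holds for $\tf f^\st$. These expansions can be differentiated. Hence they are the unique formal solutions given by \eqref{eq:rec} and \eqref{eq:recvar}. By (P3),
\[
\f b^\st-\f b^\uu=\tfrac i3s^{-\frac23}e^{-s}\big(\Theta_\sigma+\OO(s^{-1})\big),\qquad
\tf b^\st-\tf b^\uu=\tfrac i3s^{-\frac43}e^{-s}\big(\widetilde\Theta+\OO(s^{-\frac13})\big).
\]
Therefore
\[
\f b_n=-\frac{\Gamma(2n-\frac23)}{3\pi}\big(\Theta_\sigma+o(1)\big),\qquad
\tf b_n=-\frac{\Gamma(2n-\frac43)}{3\pi}\big(\widetilde\Theta+o(1)\big),
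\]
which proves Theorem~\ref{thm:limit}.

\section{The growth of the coefficients}\label{sec:growth}

We now prove Theorem~\ref{thm:growth}. With the rising factorial $(x)_m=\Gamma(x+m)/\Gamma(x)$, put
\[
g_n=(\tfrac13)_{2n-1},\qquad h_n=(\tfrac13)_{2n}.
\]
Then $g_n=(2n-\frac53)h_{n-1}$, $h_n=(2n-\frac23)g_n$ and $B_n=\f b_n/g_n$.

\subsection{Estimates for products}

For a series $f$ without constant term, let $\|f\|=\sup_{n\ge1}|f_n|/g_n$. Let $c=\frac3{28}$. For $i,j\ge1$ one has $(\frac13)_i(\frac13)_j\le\frac13(\frac13)_{i+j-1}$. Hence, for $n\ge2$,
\begin{equation}\label{eq:conv}
\sum_{j=1}^{n-1}g_jg_{n-j}\le\frac{n-1}{6n-8}\,h_{n-1},\qquad
\sum_{j=1}^{n-1}g_jh_{n-j}\le\frac{g_n}6,\qquad
\sum_{j=1}^{n-2}h_jh_{n-1-j}\le\frac{h_{n-1}}6 .
\end{equation}
The first sum is at most $cg_n$ for $n\ge2$, and at most $\frac15h_{n-1}$ for $n\ge3$. Applying this to each monomial gives the next lemma.

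\begin{lemma}\label{lem:majorant}
Let $\phi$ be a power series in two variables with nonnegative coefficients. Let $\|f\|\le C_1$ and $\|f'\|\le C_2$, and put $\phi_*=\phi(cC_1,cC_2)$.
\begin{enumerate}
\item If $\phi(0)=0$, then $\|\phi(f,f')\|\le\phi_*/c$.
\item If $\phi$ has no terms of degree less than two, then $|\phi(f,f')_n|\le\phi_*h_{n-1}/(5c^2)$ for $n\ge3$. This only uses the coefficients of $f$ and $f'$ of index less than $n$.
\end{enumerate}
\end{lemma}

As series in $(\f u,\f m)$, the functions $\f R$ and $\f F=1+2\f u+\frac32\f m+\cdots$ have nonnegative coefficients. So do $\partial_{\f u}\f R$ and $\f L=\f R+2\f m\,\partial_{\f m}\f R$. We shall take $C_1=1.2$ and $C_2=0.6$. At the point $(cC_1,cC_2)=(\frac9{70},\frac9{140})$ one has $(1-\f u)^2-\f m=\frac{3406}{4900}$, and
\begin{equation}\label{eq:values}
\f R<1.7256,\qquad\f F<1.5037,\qquad\partial_{\f u}\f R<6.49,\qquad\f L<2.205 .
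\end{equation}

\subsection{The constants $\Theta_\pm$}

We prove by induction that, for all $j\ge1$,
\begin{equation}\label{eq:induction}
0.42\le B_j\le0.57,\quad0.4h_j\le\f x_j\le0.6h_j,\quad|\f y_j|\le1.2g_j,\quad|\f Q_j|\le0.25g_j .
\end{equation}
By Appendix~\ref{app}, this holds for $j\le2$, and
\[
0.5166<B_3<0.5167\quad\text{if }\sigma=+1,\qquad0.4851<B_3<0.4852\quad\text{if }\sigma=-1 .
\]
Let $n\ge3$. Assume \eqref{eq:induction} for $j<n$, and assume its first inequality for $j=n$. In this argument, norms refer only to the coefficients already estimated.

Recall that $\f x_0=\frac49$. By \eqref{eq:conv}, $\f m_j\le(\frac89\cdot0.6+0.06)h_{j-1}\le0.6h_{j-1}$ for $2\le j\le n$. Since $\f m_1=\frac{16}{81}$, we get $\|\f m\|\le0.6$. Also, for any $f$ without constant term,
\begin{equation}\label{eq:xf}
|(\f xf)_j|\le\big(\tfrac49+0.1\big)\|f\|g_j\le0.545\,\|f\|g_j,\qquad j<n.
\end{equation}
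Lemma~\ref{lem:majorant}, \eqref{eq:values} and \eqref{eq:xf} now give
\begin{equation}\label{eq:nonlinear}
\begin{gathered}
|\f F_n+2\f y_n|\le(0.9+2.62)h_{n-1}=3.52h_{n-1},\qquad|(\f Q^{-2})_n+2\f Q_n|\le0.04h_{n-1},\\
|\f G_{n-1}-\f x_{n-1}|\le3.7g_{n-1},\qquad|\f G_{n-1}|\le1.71h_{n-1}.
\end{gathered}
\end{equation}
The equation for $\f P_n$ in \eqref{eq:rec} yields
\[
\big|27(2n+\tfrac13)\f P_n+2\f Q_n\big|\le4\f b_n+3.6h_{n-1}\le3.12g_n .
\]
We insert this in the equation for $\f Q_n$, and use $27(2n+\frac13)\ge171$ and $g_n\le(2n+\frac13)h_{n-1}$. This gives
\[
\big(\tfrac{16}3-\tfrac{12}{171}\big)|\f Q_n|\le\big(\tfrac29\cdot3.12+\tfrac4{27}\cdot1.71\big)h_{n-1}.
\]
Thus $|\f Q_n|\le0.19h_{n-1}\le0.044g_n$ and $|\f P_n|\le0.019g_n$. It follows that $|\f y_n|\le1.2g_n$ and
\[
\Big|\frac{\f x_n}{h_n}-B_n\Big|\le\frac{4|\f P_n|+\frac2{27}|\f G_{n-1}|}{h_n}\le0.02 .
\]
So \eqref{eq:induction} holds for $j=n$.

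It remains to bound $B_{n+1}$. We have $|\f F_n-4\sigma\f b_n|\le3.9h_{n-1}$. The first line of \eqref{eq:rec} then gives
\begin{equation}\label{eq:increment}
\sigma(B_{n+1}-B_n)=t_n+e_n,
\end{equation}
where
\[
t_n=\frac{16}{27}B_n\frac{g_n}{g_{n+1}}-\frac2{27}\frac{\f x_{n-1}}{h_n}>0,\qquad
|e_n|\le\frac{15.6}{27}\frac{h_{n-1}}{g_{n+1}}+\frac{7.4}{27}\frac{g_{n-1}}{h_n}.
\]
The four series involved can be summed by partial fractions:
\begin{align*}
\Sigma_1&=\sum_{n\ge3}\frac{h_{n-1}}{h_n}=\log2+\frac\pi{\sqrt3}-\frac{333}{140}\approx0.12838,&
\Sigma_2&=\sum_{n\ge3}\frac{g_n}{g_{n+1}}=\frac3{13}-\Sigma_1\approx0.10239,\\
\Sigma_3&=\sum_{n\ge3}\frac{h_{n-1}}{g_{n+1}}=\frac{\Sigma_1-\Sigma_2}2\approx0.01299,&
\Sigma_4&=\sum_{n\ge3}\frac{g_{n-1}}{h_n}=\frac9{260}-\Sigma_3\approx0.02162 .
\end{align*}
So the partial sums of $|e_n|$ are at most $0.0135$, and those of $t_n$ are at most $\frac{16}{27}\cdot0.57\,\Sigma_2-\frac2{27}\cdot0.4\,\Sigma_1<0.0308$. Therefore $-0.0135\le\sigma(B_{n+1}-B_3)\le0.0443$, which gives
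\begin{equation}\label{eq:range}
0.503\le B_{n+1}\le0.561\quad\text{if }\sigma=+1,\qquad0.4408\le B_{n+1}\le0.499\quad\text{if }\sigma=-1 .
\end{equation}
This closes the induction.

By \eqref{eq:increment}, $B_n$ converges to some $B_\infty$. Let $\underline B$ be the lower bound in \eqref{eq:range}, which also holds for $B_3$. Then
\[
\sigma(B_\infty-B_3)\ge\tfrac{16}{27}\,\underline B\,\Sigma_2-\tfrac2{27}\cdot0.6\,\Sigma_1-0.0135 .
\]
The right hand side exceeds $0.011$ if $\sigma=+1$, and $0.0074$ if $\sigma=-1$. Together with \eqref{eq:range}, this proves the first part of Theorem~\ref{thm:growth}.

\subsection{The constant $\widetilde\Theta$}

Let $\sigma=+1$. By the previous section and Appendix~\ref{app}, $\f x_n>0$ for $n\ge0$ and $\f u_n=2\f b_n-\f Q_n\ge0.93g_n$ for $n\ge1$. So $\f R$, $\f L$ and $\f K=\f x\,\partial_{\f u}\f R$ have nonnegative coefficients in $\zeta$. Differentiating $\f F$ and $\f G$ gives
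\[
\tf F=(\f L+\f R)\,\tf u+\zeta\f K\,\tf x,\qquad\tf G=\f K\,\tf u+\f L\,\tf x .
\]
The first coefficients are $\f K_0=\frac43$, $\f K_1=\frac{728}{243}$, $\f L_0=1$ and $\f L_1=\frac{148}{81}$. For $n\ge2$, Lemma~\ref{lem:majorant}, \eqref{eq:values} and \eqref{eq:xf} give $\f K_n\le1.8h_n+17.8g_n$ and $\f L_n\le11.3g_n$. Hence
\begin{equation}\label{eq:kernels}
\f K_n\le7.2h_n,\qquad\f L_n\le4.2h_n,\qquad n\ge0 .
\end{equation}

Let $\tilde h_n=(\frac23)_{2n-1}$ and $\tilde B_n=\tf x_n/\tilde h_n$. By \eqref{eq:recvar}, $\tilde B_n=\Gamma(\frac23)\,\tf b_{n+1}/\Gamma(2n+\frac23)$. We prove by induction that, for $j\ge1$,
\begin{equation}\label{eq:induction2}
\tilde B_j\ge0.11,\qquad\tf P_j>0,\qquad0<\tf u_j\le3\tf x_j .
\end{equation}
By Appendix~\ref{app}, this holds for $j=1$, and $\tilde B_1>0.883$. Let $n\ge2$ and assume \eqref{eq:induction2} for $j<n$. Let $\tilde B=\max_{1\le j<n}\tilde B_j$, attained at $j_0$.

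For $i,l\ge1$ one has $\tilde h_lh_i\le\frac13(\frac23)_{2i+2l-2}$. Thus $\sum_{l=1}^{j-2}\tilde h_lh_{j-1-l}\le\frac16\tilde h_{j-1}$. We drop the negative contribution of $\tf x_0$ and use \eqref{eq:kernels} and $3\f K_0+\f L_0=5$. For $2\le j\le n$, we get
\[
\tf G_{j-1}\le\f K_{j-1}+\sum_{l=1}^{j-1}(3\f K+\f L)_{j-1-l}\,\tf x_l\le7.2h_{j-1}+9.3\,\tilde B\,\tilde h_{j-1}.
\]
By \eqref{eq:recvar}, $\tf a_j/\tilde h_j=\tilde B_{j-1}-\frac2{27}\tf G_{j-1}/\tilde h_j$. Also $\tilde B_j\ge\tf a_j/\tilde h_j$ for $j<n$, because $\tf P_j>0$. Summing from $j_0+1$ to $n$,
\[
\frac{\tf a_n}{\tilde h_n}\ge\tilde B-\frac2{27}\Big(7.2\sum_{j\ge2}\frac{h_{j-1}}{\tilde h_j}+9.3\,\tilde B\sum_{j\ge2}\frac{\tilde h_{j-1}}{\tilde h_j}\Big).
\]
The first sum consists of the even terms of the series
\[
\sum_{m\ge1}\frac{(\frac13)_m}{(\frac23)_{m+1}}=3\sum_{m\ge1}\bigg(\frac{(\frac13)_m}{(\frac23)_m}-\frac{(\frac13)_{m+1}}{(\frac23)_{m+1}}\bigg)=\frac32,
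\]
whose terms decrease. So it is at most $\frac34$. The second sum is at most $\sum_{m\ge1}[(m+\frac23)(m+\frac53)]^{-1}=\frac35$. Therefore
\[
\tf a_n/\tilde h_n\ge0.58\,\tilde B-0.4\ge0.11 .
\]

Next, the only negative contribution to $\tf F_n-2\tf u_n$ comes from $\tf x_0=-\frac89$. Since $(\f L+\f R)_n\ge6\f u_n$,
\[
\tf F_n-2\tf u_n\ge6\f u_n-\tfrac89\f K_{n-1}\ge5.58g_n-6.4h_{n-1}>0 .
\]
The second line of \eqref{eq:recvar} then gives
\[
\Big(2n-\frac43-\frac4{9(2n-\frac13)}\Big)\tf u_n>2\tf a_n>0 .
\]
Hence $\tf u_n>0$, and then $\tf P_n>0$, $\tf x_n>\tf a_n$ and $\tf u_n\le2\tf x_n/(2n-\frac43)\le3\tf x_n$. This proves \eqref{eq:induction2} for $j=n$, and completes the proof of Theorem~\ref{thm:growth}.

\appendix
\section{The first coefficients}\label{app}

The first two steps of \eqref{eq:rec} use $\f F_0=1$, $\f G_0=\frac49$ and
\begin{gather*}
\f F_1=-2\f y_1+\tfrac8{27},\qquad\f G_1=\f x_1+\tfrac49\big(-3\f y_1+\tfrac8{27}\big),\qquad(\f Q^{-2})_2=-2\f Q_2+3\f Q_1^2,\\
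\f F_2=-2\f y_2+3\f y_1^2-\tfrac{32}{27}\f y_1+\tfrac43\f x_1+\tfrac{160}{2187}.
\end{gather*}
They give the following values, where the decimals are rounded.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{cc|ccccccc}
\sigma&n&\f b_n&\f a_n&\f Q_n&\f P_n&\f x_n&\f y_n&\f F_n\\\hline
+1&1&\frac4{27}&\frac{40}{243}&-\frac4{243}&\frac{32}{2187}&\frac{488}{2187}&-\frac{76}{243}&\frac{224}{243}\\
+1&2&0.52065&1.67833&-0.01409&0.02689&1.78588&-1.05539&3.14559\\\hline
-1&1&\frac4{27}&\frac{56}{243}&-\frac{20}{243}&\frac{16}{2187}&\frac{568}{2187}&\frac{52}{243}&-\frac{32}{243}\\
-1&2&0.51821&1.73524&-0.03360&0.01605&1.79942&1.00283&-1.70245
\end{array}
\]
Here $\f G_1=\frac{1688}{2187}$ for $\sigma=+1$ and $\f G_1=\frac{232}{2187}$ for $\sigma=-1$. The weights are
\[
g_1=\tfrac13,\quad h_1=\tfrac49,\quad g_2=\tfrac{28}{27},\quad h_2=\tfrac{280}{81},\quad g_3=\tfrac{3640}{243}.
\]
From $\f b_3=\frac{13}3\f a_2+\frac4{27}\f F_2$ we get $B_3\approx0.51663$ for $\sigma=+1$ and $B_3\approx0.48514$ for $\sigma=-1$.

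The first step of \eqref{eq:recvar} uses $\tf G_0=\frac49$ and $\tf F_1=2\tf u_1+\frac{152}{81}$. It gives
\[
\tf b_1=\tfrac8{27},\quad\tf a_1=\tfrac{40}{243},\quad\tf u_1=\tfrac{352}{243},\quad\tf P_1=\tfrac{232}{2187},\quad\tf x_1=\tfrac{1288}{2187},\quad\tilde B_1=\tfrac{644}{729}.
\]

\end{document}
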